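\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Rational homology spheres of positive Ricci curvature]
{Free Actions on Rational Homology Spheres of Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite group acts freely on some rational homology sphere. We prove that the sphere can be chosen simply connected and with an invariant metric of positive Ricci curvature, in every sufficiently large dimension $n\equiv3 \pmod 4$. For groups of odd order the same holds in every sufficiently large odd dimension. The main step is to show that positive Bakry--\'Emery Ricci curvature with convex boundary survives the removal of an arbitrary submanifold of codimension at least three. This allows us to cut out the singular set of a linear action.
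\end{abstract}
\maketitle

\section{Introduction}

A closed manifold of positive Ricci curvature has finite fundamental group, and the quotients $SU(k)/G$ show that every finite group occurs. The problem changes once the universal cover is required to resemble a sphere. A group acting freely on an integral homology sphere contains no $\Z_p\times\Z_p$. For rational homology spheres this restriction disappears: every finite group acts freely on one, in each dimension congruent to $3$ modulo $4$ (Browder--Hsiang \cite{BH}, Cooper--Long \cite{CL}). In dimensions congruent to $1$ modulo $4$, a theorem of Davis and Weinberger says that the group must be the product of a cyclic $2$-group and a group of odd order (\cite[Theorem D]{Da}; see also \cite[Section 4]{Ke}).

Curvature can restrict such actions further. Kennard \cite{Ke} considered $n$-manifolds of positive sectional curvature with an isometric circle action and with a rational homology sphere as universal cover. He proved that their fundamental groups contain $\Z_p\times\Z_p$ only if $p\le (n+1)/2$. This leads to the question of which finite groups act freely and isometrically on rational homology spheres of positive \emph{Ricci} curvature. To my knowledge it has been open. The answer is that all of them do.

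\begin{theorem}\label{main}
Let $G$ be a finite group and let $n\ge 4|G|^2+5$. Assume that $n\equiv 3\pmod 4$, or that $n\equiv1\pmod 4$ and $|G|$ is odd. Then $G$ acts freely and isometrically on a closed, simply connected rational homology $n$-sphere of positive Ricci curvature.
\end{theorem}

Together with the theorem of Davis and Weinberger, this determines all large dimensions in which a given group acts, with one exception. The groups $\Z_{2^e}\times H$, with $e\geq1$ and $|H|$ odd, are not treated here in dimensions $n\equiv1\pmod4$.

Many simply connected rational homology spheres of positive Ricci curvature are known, from Sasakian geometry \cite{BG} and from plumbing \cite{CW}. Reiser \cite{Re} obtained further ones by twisted suspension, as well as rational homology spheres whose fundamental groups are those of linear space forms. These constructions do not provide free actions of a prescribed group.

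Our proof starts from a linear action on a sphere. We remove a highly connected complex containing the singular set, and close up what is left by means of small $2$-spheres. We then destroy the remaining rational homology by regluing a family of small sphere fibers. The geometric ideas go back to the surgeries of Sha--Yang \cite{SY} and Wraith \cite{Wr}, and to Lott's use of a small sphere factor to turn Bakry--\'Emery curvature into Ricci curvature \cite{Lo}. Hupp--Naber--Wang \cite{HNW} and Reiser--Tripaldi \cite{RT} used such a weight to make topological changes near a point. The latter authors also perform weighted surgery on round, totally geodesic spheres. The result closest to our Proposition \ref{drill} is due to Zhou \cite{Zh}, who removes small balls. We need to remove submanifolds of positive dimension which meet the boundary, with no assumption on their geometry.

Section 2 collects the curvature formulas and constructs two rotationally symmetric models. Section 3 establishes the three operations described above. The last section contains the proof of the theorem and two corollaries.

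\section{Weighted Ricci Curvature and Rotationally Symmetric Models}

For a metric $g$, a smooth function $f$ and a real number $q>0$, put
$$\Ric_q(g,f)=\Ric_g+\Hess f-\tfrac1q\,df^2,\qquad \Delta_f\phi=\Delta\phi-\langle df,d\phi\rangle .$$
Products of $1$-forms are symmetric products. Second fundamental forms are taken with respect to the outward normal, so that Euclidean balls are strictly convex.

\begin{definition}
A compact $G$-manifold $W$ is \emph{$q$-admissible} if it is equipped with an invariant pair $(g,f)$ such that $\Ric_q(g,f)>0$ and the boundary, which may be empty, is strictly convex.
\end{definition}

The Ricci tensor of a warped product $g+w^2g_{S^q}$ has no mixed terms. Its horizontal part and its vertical eigenvalue are \cite[9.106]{Be}
\begin{equation}\label{warp}
\Ric_g-q\,\frac{\Hess w}{w},\qquad \frac{(q-1)(1-|dw|^2)-w\Delta w}{w^2}.
\end{equation}
The first expression equals $\Ric_q(g,f)$ when $w=e^{-f/q}$.

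\begin{lemma}\label{conf}
Let $0<q'<q$. In dimension $N$ there is a constant $C=C(N,q,q')$ such that every smooth function $\phi$ satisfies
$$\Ric_q\big(e^{2\phi}g,\,f+(N-2)\phi\big)\ \ge\ \Ric_{q'}(g,f)-\big(\Delta_f\phi+C|d\phi|^2\big)g .$$
\end{lemma}

\begin{proof}
In the formulas for a conformal change the terms $\Hess\phi$ cancel, and $\Ric+\Hess f$ changes by
$$-(\Delta_f\phi)g-(N-2)\,d\phi^2-2\,d\phi\,df.$$
The surplus $(1/q'-1/q)\,df^2$ absorbs all multiples of $d\phi\,df$ at the cost of a multiple of $d\phi^2$.
\end{proof}

Let $j\ge2$. Two functions $p(\tau),\omega(\tau)$ determine, up to constants of integration, a metric $h^2(d\tau^2+g_{S^j})$ and a weight $f$ by
$$\dot h=ph,\qquad \dot f=-\omega .$$
The derivative of $h$ with respect to arclength is $p$. The radial and spherical eigenvalues of $\Ric_q$ are $h^{-2}\mathcal R$ and $h^{-2}\mathcal S$, where
\begin{equation}\label{RS}
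\mathcal R=-j\dot p-\dot\omega+\omega\Big(p-\frac\omega q\Big),\qquad
\mathcal S=(j-1)(1-p^2)-\dot p-\omega p .
\end{equation}
Our first model is an asymptotically flat space with a convex inner boundary.

\begin{lemma}\label{hole}
Let $j\ge2$ and $q>0$. There exist $\alpha\in(0,1)$ and smooth functions $u\ge0$, $f_0$, $\Phi$ of $s=|z|$ on $\{z\in\R^{j+1}:|z|\ge1\}$ with the following properties for the metric $g_0=e^{2u}|dz|^2$.
\begin{enumerate}
\item $\Ric_q(g_0,f_0)\ge0$ and the boundary is convex.
\item $\Delta_{f_0}\Phi=-s^{-1-\alpha}$ and $\Phi'(1)=-1$.
\item For every $i\geq 0$, the $i$-th derivatives of $u$, $f_0$ and $\Phi'$ are $O(s^{-\alpha-i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\min(q,1)/2$ and $\alpha=\kappa/(4j+4)$. Let $p_1:\R\to(0,1)$ solve $\dot p_1=\alpha p_1^2(1-p_1)$, and put $\omega_1=\kappa p_1(1-p_1)$. Since $\dot\omega_1\le\dot p_1$ and $\omega_1/q\le p_1/2$, this pair has
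$$\mathcal R\ge\tfrac14\kappa p_1^2(1-p_1)>0,\qquad \mathcal S\ge(1-p_1)(1-\alpha-\kappa)>0 .$$
Choose $\tau_0$ so that $\delta=p_1(\tau_0)$ is small. Let $\ell=\exp(1-1/(\tau_0-\tau))$ on $[\tau_0-1,\tau_0)$ and $\ell=0$ on $[\tau_0,\infty)$. Then $-\dot\ell\ge\ell$. Set
$$p=p_1-2\delta\ell,\qquad\omega=\omega_1+2(j+1)\delta\ell .$$
On $[\tau_0-1,\tau_0]$ this changes $\mathcal R$ by $-2\delta\dot\ell+O(\delta^2\ell)\ge0$, while $\mathcal S=j-1+O(\delta)>0$. Moreover $p(\tau_0-1)<0$, so the boundary $\tau=\tau_0-1$ is convex.

Write $s=e^{\tau-\tau_0+1}$ and $h=se^u$, so that $\dot u=p-1<0$. The functions $1-p$ and $\omega$, and all their derivatives, are $O(e^{-\alpha\tau})$ as $\tau\to\infty$. Normalize $u$ and the weight $f_0$ to vanish at infinity. This gives (1), and (3) for $u$ and $f_0$.

Finally, let $J=s^je^{(j-1)u-f_0}$. The equation in (2) reads $(J\Phi')'=-Je^{2u}s^{-1-\alpha}$. Integrating it with $\Phi'(1)=-1$ gives the remaining bounds.
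\end{proof}

The second model produces a region in which a warping function and the base shrink at the same rate.

\begin{lemma}\label{pinch}
Let $j\ge2$ and $q>0$, and let $D$ be a ball of radius less than $\pi/2$ in the unit sphere $S^{j+1}$. There exist constants $C,b'>0$ and a ball $(D',g')$ of constant positive curvature with the following property. For every $\varepsilon\in(0,1]$ there are a metric $g_\varepsilon$ and a function $b_\varepsilon>0$ on $D$ such that
\begin{enumerate}
\item near $\partial D$, the metric $g_\varepsilon$ is the original one and $b_\varepsilon=1$;
\item $\Ric_{g_\varepsilon}-q\,b_\varepsilon^{-1}\Hess b_\varepsilon\ge0$ and $|db_\varepsilon|^2+|b_\varepsilon\Delta b_\varepsilon|\le C$;
\item some concentric ball is isometric to $(D',\varepsilon^2g')$, and $b_\varepsilon=\varepsilon b'$ on it.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe $(p,\omega)$ as $\tau$ \emph{decreases}, and take $b_\varepsilon=e^{-f/q}$. Round metrics with constant weight correspond to $\omega=0$ and $\dot p=-(1-p^2)$. For these, $\mathcal R=\mathcal S=j(1-p^2)$. By \eqref{RS}, a path in the connected open set
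$$\Omega=\{0<p<1,\ \ 0<\omega<qp,\ \ \omega p<(j-1)(1-p^2)\}$$
has $\mathcal R,\mathcal S>0$ if it is traversed slowly enough. Fix $\delta>0$ with $q\delta^2<(j-1)(1-\delta^2)$. Starting with the round solution near $\partial D$, perform these steps, joining them smoothly.

(a) Raise $\omega$ to a small constant $\omega_0$ by a $C^1$-small change. Then bring $p$ to rest by solving $\dot p=-\vartheta(\tau)(1-p^2)$, where $\vartheta$ goes from $1$ to $0$ in unit time. If $\omega_0$ is small, then $\mathcal R,\mathcal S>0$ throughout and we end in $\Omega$.

(b) Move slowly in $\Omega$ to $(\delta,q\delta/2)$. Then raise $\omega$ monotonically to $q\delta$. During the latter move $\dot\omega\le0$, so $\mathcal R\ge0$ and $\mathcal S>0$.

(c) Stay at $(\delta,q\delta)$ for time $\delta^{-1}\log(1/\varepsilon)$. Here $\mathcal R=0$ and $\mathcal S>0$.

(d) Raise $p$ slightly and monotonically, entering $\Omega$. Since $\dot p\le0$, the inequalities persist. Move slowly to $(1/2,\omega_0')$ with $\omega_0'$ small. Solve $\dot p=-\vartheta(1-p^2)$ with $\vartheta$ going from $0$ to $1$, and then lower $\omega$ to $0$ by a $C^1$-small change.

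From there on the metric is round and the weight is constant, so both close up smoothly at a center. During (c), the functions $h$ and $b_\varepsilon$ have the same logarithmic derivative $\delta$. The effect of (c) is therefore to multiply both by $\varepsilon$ on everything that follows, which proves (3). The quantities $|db_\varepsilon|^2$ and $b_\varepsilon\Delta b_\varepsilon$ are constant during (c) and invariant under this scaling. This proves the bound in (2).
\end{proof}

\section{Drilling, Closing and Twisting}

A compact submanifold $L\subset W$ is \emph{neat} if $\partial L=L\cap\partial W$ and $L$ is transverse to $\partial W$. To \emph{drill out} $L$ means to remove an open tubular neighborhood of it and round the corners.

\begin{proposition}\label{drill}
Let $W$ be $q$-admissible, and let $L\subset W$ be an invariant neat submanifold of codimension $j+1\ge3$. Then the $G$-manifold obtained by drilling out $L$ is $q$-admissible. The pair $(g,f)$ can be kept unchanged on any given compact set disjoint from $L$.
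\end{proposition}

\begin{proof}
All choices below are invariant. After an isotopy near $\partial L$, we may assume that $L$ meets $\partial W$ orthogonally. Extend $W,L,g,f$ slightly beyond the boundary. Let $r$ be the distance to $L$, and put $\Pi=\frac12\Hess r^2$. Along $L$, the tensor $\Pi$ is the normal part of $g$. Let $\sigma\ge0$ be a defining function of $\partial W$, and let $N=\dim W$.

By compactness there are $q_0,q_1>0$ with $q_0+q_1<q$ and $\Ric_{q_0}(g,f)>0$. Take the data of Lemma \ref{hole} for $q_1$. On $\{\rho\le r\le 2R\}$ define
$$\mu=(\rho/r)^\alpha,\qquad \psi=A_1\mu\,\frac{\sigma r^2}{r^2+\sigma^2},\qquad \phi=A_2\,\rho\,\Phi(r/\rho),$$
$$\hat g=e^{-2\psi}\big(g+(e^{2u(r/\rho)}-1)\Pi\big),\qquad \hat f=f+f_0(r/\rho),$$
$$\tilde g=e^{2\phi}\hat g,\qquad \tilde f=\hat f+(N-2)\phi .$$
We will choose $A_1$ and $A_2$ large and then $R$ and $\rho$ small, in this order. The constants in the estimates do not depend on $A_2$, $R$ or $\rho$.

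\smallskip
\emph{Comparison with the model.} Fix a point $x$ with $r(x)=t\le R$. Take normal coordinates $(y,z)$ at the nearest point of $L$, with $TL=\{z=0\}$ there, and rescale lengths by $1/t$. Near $x$, the rescaled $g$, $\Pi$, $r$ and $f$ differ by $O(t)$ in $C^2$ from $|dy|^2+|dz|^2$, $|dz|^2$, $|z|$ and a constant, respectively.

Call the product of $|dy|^2$ with $(g_0,f_0)$, the latter scaled by $\rho/t$, the \emph{model}. Near $x$ it differs from the flat pair by $O(\mu)$ in $C^3$. The function $\psi$ is $O(A_1t\mu)$ in $C^2$. Hence the $2$-jet of $(\hat g,\hat f)$ at $x$ has the form
$$\mathcal J_0+\mathcal J_1+\mathcal J_2+O(t\mu),\qquad \mathcal J_1=O(t),\quad \mathcal J_2=O(\mu).$$
Here $\mathcal J_0$, $\mathcal J_0+\mathcal J_1$ and $\mathcal J_0+\mathcal J_2$ are the jets of the flat pair, of $(g,f)$ and of the model. All metrics involved are uniformly equivalent. So any smooth function $\mathcal F$ of jets satisfies
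\begin{equation}\label{second}
\mathcal F(\mathcal J_0+\mathcal J_1+\mathcal J_2)-\mathcal F(\mathcal J_0+\mathcal J_1)-\mathcal F(\mathcal J_0+\mathcal J_2)+\mathcal F(\mathcal J_0)=O(t\mu).
\end{equation}
Apply this to $\Ric+\Hess f$, use the inequality $(\xi+\eta)^2/(q_0+q_1)\le\xi^2/q_0+\eta^2/q_1$, and scale back. Since the model has $\Ric_{q_1}\ge0$, we obtain
$$\Ric_{q_0+q_1}(\hat g,\hat f)\ge\Ric_{q_0}(g,f)-C\frac\mu r\,\hat g .$$
The same coordinates and Lemma \ref{hole} give
$$\Delta_{\hat f}\phi=-A_2\frac\mu r+O(A_2\mu),\qquad |d\phi|=O(A_2\mu).$$
By Lemma \ref{conf}, therefore,
\begin{equation}\label{gain}
\Ric_q(\tilde g,\tilde f)\ge\Ric_{q_0}(g,f)+\frac\mu r\big(A_2-C-CA_2r-CA_2^2r\big)\hat g .
\end{equation}

\emph{The old boundary.} Let $x\in\partial W$. Since $L$ is orthogonal to $\partial W$, the rescaled boundary is $O(t)$-close in $C^2$ to a hyperplane containing the $z$-directions. Such a hyperplane is totally geodesic both for the flat metric and for the model. Apply \eqref{second} to the second fundamental form, including the jet of the hypersurface in $\mathcal J_0+\mathcal J_1$. It shows that adding $(e^{2u}-1)\Pi$ to $g$ changes this form by $O(\mu)$ in the original scale, with a constant independent of $A_1$.

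On $\partial W$ we have $\psi=0$ and $d\psi=A_1\mu\,d\sigma$. So the factor $e^{-2\psi}$ increases every principal curvature by $A_1\mu|d\sigma|_{\hat g}$. Fix $A_1$ so that this outweighs the previous error. The normal derivative of $r$ along $\partial W$ is $O(r)$, and that of $\phi$ is thus $O(A_2r)$. Hence $\partial W$ is strictly convex for $\tilde g$ when $A_2R$ is small.

\smallskip
\emph{The new boundary.} The boundary of the model is convex, so the principal curvatures of $\{r=\rho\}$ for $\hat g$ are at least $-C$. The outward normal derivative of $\phi$ there is $A_2|dr|_{\hat g}$. Choose $A_2$ so large that $\{r=\rho\}$ is strictly convex for $\tilde g$, and that $A_2>2C$ in \eqref{gain}. Then choose $R$ so small that \eqref{gain} is positive and the old boundary is strictly convex.

\smallskip
\emph{Conclusion.} On $\{R\le r\le2R\}$ the functions $u(r/\rho)$, $f_0(r/\rho)$, $\psi$ and $\phi$ tend to zero in $C^2$ as $\rho\to0$. For small $\rho$ we can cut them off there without losing any strict inequality.

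The two boundary faces of $W\cap\{r\ge\rho\}$ are transverse and strictly convex. Near the corner the domain is therefore $\{\max(u_1,u_2)\le0\}$, where $u_1,u_2$ have independent differentials and positive definite Hessians. Replacing the maximum by a regularized maximum rounds the corner and preserves strict convexity.
\end{proof}

For an integer $q\geq 2$ and an invariant defining function $\varrho\ge0$ of $\partial W$, put
$$S_q(W)=\{(x,v)\in W\times\R^{q+1}:|v|^2=\varrho(x)\}\cong\partial(W\times D^{q+1}).$$
Rescaling $v$ shows that this closed $G\times O(q+1)$-manifold does not depend on $\varrho$.

\begin{proposition}\label{close}
Let $W$ be $q$-admissible, where $q\ge2$ is an integer. Let $P$ be a compact subset of its interior, and put $w=e^{-f/q}$. For all small $\varepsilon>0$, the manifold $S_q(W)$ has a $G\times O(q+1)$-invariant metric of positive Ricci curvature which equals $g+\varepsilon^2w^2g_{S^q}$ near $P\times S^q$.
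\end{proposition}

\begin{proof}
Let $\sigma$ be the distance to $\partial W$. By strict convexity there are $c_0,A_0>0$ and a collar $\{\sigma\le\sigma_0\}$ on which
$$E:=-\Hess\sigma-2\,d\sigma\,d\log w\ \ge\ c_0g-A_0\,d\sigma^2 .$$
We may assume that the collar misses $P$ and that $\sigma_0<1/(4A_0)$. Define $\chi$ by $\chi(0)=0$ and $\chi'(\sigma)=\sigma^{-1/2}\beta(\sigma)$. Here $\beta$ is smooth, nonincreasing, constant near $0$ and zero on $[\sigma_0,\infty)$, normalized so that $\chi(\sigma_0)=1$. Then $\chi''\le-A_0\chi'$, and $\chi=b\sqrt\sigma$ near $0$ for some $b>0$. We use the metric induced on the hypersurface
$$\{|v|=\varepsilon\chi(\sigma)\}\subset\big(W\times\R^{q+1},\ g+w^2|dv|^2\big).$$

Near $\sigma=0$ this is the zero set of $\Theta=|v|^2/(b\varepsilon)^2-\sigma$. For a tangent vector with horizontal part $\xi$ and vertical part $\eta$, we have
$$\Hess\Theta=\frac{2|dv(\eta)|^2}{(b\varepsilon)^2}+E(\xi,\xi)-\langle d\log w,d\sigma\rangle|\eta|^2 .$$
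Tangency also gives $d\sigma(\xi)^2\le4\sigma|dv(\eta)|^2/(b\varepsilon)^2$. Thus, for small $\varepsilon$,
$$\Hess\Theta\ge c_0|\xi|^2+c_1\varepsilon^{-2}|\eta|^2,\qquad |d\Theta|^2\le C(\sigma\varepsilon^{-2}+1).$$
All principal curvatures are at least $c_0/|d\Theta|$. Since the spheres $S^q$ are vertical, at least two of them are at least $c_1\varepsilon^{-2}/|d\Theta|$. The Gauss equation gives
$$\Ric\ge\frac{c_2}{\sigma+\varepsilon^2}-C,$$
with $c_2>0$ and $C$ independent of $\varepsilon$. So $\Ric>0$ on a fixed region $\{\sigma\le\sigma_1\}$ for all small $\varepsilon$.

On $\{\sigma\ge\sigma_1\}$ the metric is $(g+\varepsilon^2w^2d\chi^2)+(\varepsilon w\chi)^2g_{S^q}$. By \eqref{warp}, as $\varepsilon\to0$ its vertical Ricci curvature tends to infinity. Its horizontal Ricci tensor converges uniformly to
$$\Ric_q(g,f)+\frac q\chi\big(\chi'E-\chi''d\sigma^2\big)\ge\Ric_q(g,f)>0 .$$
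This completes the proof.
\end{proof}

We write $S^c(\lambda)$ for the round sphere of radius $\lambda$. In the next statement it is essential that $\lambda_0$ does not depend on $\varepsilon$.

\begin{proposition}\label{twist}
Let $D$ be as in Lemma \ref{pinch}, let $Y$ be closed with $\Ric\ge0$, and let $\theta:S^j\times S^2\to SO(c+1)$ be smooth, where $c\ge2$. Cut
$$D\times Y\times S^c(\lambda)\times S^2(\varepsilon)$$
over a concentric sphere $S^j\subset D$, and reglue it by $(x,y,z,v)\mapsto(x,y,\theta(x,v)z,v)$. There is $\lambda_0>0$ such that, for all $\lambda\le\lambda_0$ and all $\varepsilon\le1$, the result has a metric with $\Ric\ge0$ which is the given product metric near the boundary.
\end{proposition}

\begin{proof}
Apply Lemma \ref{pinch} with $q=c$. By \eqref{warp}, the metric
$$g_\varepsilon+g_Y+\lambda^2b_\varepsilon^2g_{S^c}+\varepsilon^2g_{S^2}$$
has $\Ric\ge0$ for small $\lambda$, uniformly in $\varepsilon$. Over $D'$ it equals
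$$g_Y+\varepsilon^2\big(g'+g_{S^2}+(\lambda b')^2g_{S^c}\big).$$
Perform the regluing inside $D'$. This produces a linear $S^c$-bundle over $D'\times S^2$, trivialized near the boundary. Choose a connection which is trivial there. Replace the metric in parentheses by the submersion metric over $g'+g_{S^2}$ with totally geodesic fibers $S^c(\lambda b')$. The base and the fiber have positive Ricci curvature, so this metric does too for small $\lambda$ (\cite{Po,Na}, \cite[9.70]{Be}). That condition does not involve $\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We prove a more precise statement.

\begin{theorem}\label{rep}
Let $k\ge5$, and let $G\subset U(k)$ be finite. Assume that the fixed subspace of every nontrivial element has complex dimension at most $(k-3)/2$. Then $G$ acts freely and isometrically on a closed, simply connected rational homology sphere of positive Ricci curvature and dimension $4k+7$. If $|G|$ is odd, it also acts on one of dimension $4k+9$.
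\end{theorem}

To deduce Theorem \ref{main}, note that round spheres suffice when $|G|\le2$. Otherwise write $n=4k+7$ or $n=4k+9$, so that $k\ge|G|^2-1\geq 8$. Write $k=l(|G|-1)+t$ with $0\le t\le|G|-2$. Then $l\ge|G|+1\ge t+3$. Take $l$ copies of the reduced complex regular representation and $t$ trivial summands. A nontrivial element fixes a subspace of dimension at most
$$l\big(\tfrac12|G|-1\big)+t=\tfrac12(k-l+t)\le\tfrac12(k-3).$$

We now prove Theorem \ref{rep}. Homology has rational coefficients. Put $a=2$ for dimension $4k+7$ (Case I) and $a=3$ for dimension $4k+9$ (Case II). Set
$$j=2k-1,\qquad c=2k+1,\qquad m=c+a,\qquad d=m-2=j+a,\qquad Y=S^a\times S^a .$$
The required dimension is $n=2m+1$.

\medskip\noindent\textbf{Step 1: A linear sphere with small fibers.}
Let $U=\mathbb C^k$. Regard the disc $D(U)$ as a cap of radius less than $\pi/2$ in the unit sphere $S^{j+1}$, with $f=0$. Fix a concentric closed annulus $A$ in its interior.

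Apply Proposition \ref{close} with $q=a$. This gives an invariant metric with $\Ric>0$ on $S(U\oplus\R^{a+1})$ which contains a Riemannian product $A\times S^a$. Drill out a $G$-fixed point lying over the center of the cap. We obtain an $a$-admissible structure on $D(U\oplus\R^a)$, with $f=0$ on $A\times S^a$. Repeat both operations, this time drilling with $q=c$. The result is a $c$-admissible structure on $B=D(U\oplus\R^{2a})$ containing a Riemannian product $A\times Y$, on which $f=0$.

Finally apply Proposition \ref{close} with $q=c$, letting $G$ act on $\R^{c+1}$ as on $U\oplus\R^2$. We get the linear sphere
$$Z=S_c(B)=S(U\oplus U\oplus\R^{2a+2}),\qquad\dim Z=2m-1 .$$
For every small $\lambda$, it has an invariant metric with $\Ric>0$ containing $A\times Y\times S^c(\lambda)$. The action preserves the orientation. Each nontrivial element has a fixed set of dimension at most $2k+2a-5\le d-1$.

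Let $\{o_i\}$ be any finite union of free orbits in the interior of $A$. Put $F_i=\{o_i\}\times Y\times S^c$ and $F=\bigcup F_i$. We need two facts.

\smallskip
(F1) \emph{The $F_i$ lie in the interiors of disjoint balls $\Delta_i\subset Z$, which $G$ permutes freely.}

\smallskip
The singular set of $B$ has codimension at least $k+3\ge2a+2$. So the submanifolds $\{o_i\}\times Y$ are null-homotopic in the free part of $B$. We also have $\dim B\ge2\dim Y+2$, so homotopic embeddings of copies of $Y$ are isotopic. Apply this in the quotient of the free part. It follows that the $\{o_i\}\times Y$ lie in disjoint, freely permuted balls, each meeting $\partial B$ in a disc. The part of $Z$ lying over such a ball is again a ball.

\smallskip
(F2) \emph{If $z$ is a cycle in $Y$ and $o\in A\setminus\{o_i\}$, then $\{o\}\times z\times S^c$ bounds in $Z\setminus F$.}

\smallskip
Join $\{o\}\times z$ to a cycle in $\partial B$ by a chain of dimension at most $2a+1$. By general position this chain misses all $\{o_i\}\times Y$. The fibers $S^c$ collapse over $\partial B$, so the part of $Z$ over the chain has the required boundary.

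\medskip\noindent\textbf{Step 2: Removing the singular set.}
Steps 2 and 3 are purely topological. We drill out submanifolds of $Z$ one after another, writing $W$ for what remains and $K$ for the closure of $Z\setminus W$. Drilling out a neat submanifold of dimension $t$ attaches handles of index at most $t$ to $K$.

The fixed sets of the conjugates of a maximal nontrivial isotropy group are disjoint neat submanifolds. Drill out their union, and repeat until $G$ acts freely on $W$. At this point $K$ is nonempty and has handles of index at most $d-1$.

Next, for $t=1,\dots,d$, make $K$ $(t-1)$-connected by drilling out finitely many free orbits of neat $t$-discs. This is possible because $2d<\dim Z$. Indeed, a $(t-1)$-sphere in $K$ bounds a disc in $Z$. The disc can be pushed off the spine of $K$, hence into $(W,\partial W)$, and can then be embedded in $W/G$.

Now $K$ is homotopy equivalent to a wedge of $d$-spheres. Its homology $\Lambda=H_d(K)$ is a submodule of the free $\Q[G]$-module $C_d$ generated by the $d$-discs. The manifold $W$ is simply connected. By Alexander duality its reduced homology is concentrated in degree $m$, and linking numbers identify $H_m(W)$ with $\Lambda^*$.

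We arrange that $\Lambda$ carries a nondegenerate, invariant, $(-1)^a$-symmetric form $\beta$.

\smallskip
\emph{Case I.} Take an invariant positive definite form.

\emph{Case II.} Drilling out one more orbit of small trivial $d$-discs adds $\Q[G]$ to $\Lambda$. So we may assume that the trivial representation has even multiplicity in $\Lambda$. Since $|G|$ is odd, every nontrivial real irreducible representation has complex type. Thus $\Lambda\otimes\R$ has an invariant complex structure, and hence an invariant symplectic form. The rational invariant skew forms are dense among the real ones, so one of them is nondegenerate.

\smallskip
Extend $\beta$ to $C_d$ by an equivariant projection onto $\Lambda$. Being invariant and $(-1)^a$-symmetric, it can be written as
\begin{equation}\label{beta}
\beta=\sum_{\gamma\in G}\sum_{l=1}^s\gamma^*\big(\xi_l\otimes\eta_l+(-1)^a\eta_l\otimes\xi_l\big),\qquad\xi_l,\eta_l\in C_d^* .
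\end{equation}

\medskip\noindent\textbf{Step 3: Prescribing linking numbers.}
Choose $s$ free orbits of points $o_i$, with representatives $o_1,\dots,o_s$. After an equivariant isotopy of $K$, we may assume that $K$ misses the balls $\Delta_i$ of (F1). For $l\le s$, let $x_l,y_l\in H_m(F_l)$ be the products of $S^c$ with the two factors of $Y$. Define the remaining $x_i,y_i$ by translating with $G$.

The space $\Delta_i\setminus F_i$ is $(j-1)$-connected, and $d\le2j-2$. By the rational Hurewicz theorem its $d$-th homology is spanned by spheres. By Alexander duality, there is thus an integer $\nu>0$ with the following property. Any two multiples of $\nu$ occur as the linking numbers with $x_i$ and $y_i$ of a $d$-sphere in $\Delta_i\setminus F_i$. Multiply all $\xi_l,\eta_l$ by a common positive integer so that their values on the $d$-discs lie in $\nu\Z$. This only rescales $\beta$.

Take one $d$-disc from each orbit. Join it to one such sphere in each $\Delta_i$ by thin tubes missing $F$, and extend the change equivariantly. By general position the new discs are embedded and disjoint. Their boundaries have not moved, so the conclusions of Step 2 remain true, with the same $\Lambda\subset C_d$. Choose the spheres so that linking with $x_l$ and $y_l$ is given on $\Lambda$ by $\xi_l$ and $\eta_l$. There is no conflict between these choices, because $G$ permutes the $\Delta_i$ freely.

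We now have $F\subset\operatorname{int}W$. By \eqref{beta}, the tensor
\begin{equation}\label{Q}
Q=\sum_i\big(x_i\otimes y_i+(-1)^ay_i\otimes x_i\big)\in H_m(W)\otimes H_m(W)
\end{equation}
is nondegenerate. In particular the $x_i$ and $y_i$ span $H_m(W)$.

\medskip\noindent\textbf{Step 4: The manifold and its metric.}
Since $j+2=c$, there is a map $S^j\times S^2\to S^c$ of degree one. Compose it with the clutching map $S^c\to SO(c+1)$ of $TS^{c+1}$, and call the result $\theta$. As $c$ is odd, evaluating $\theta$ at a unit vector gives a map $S^j\times S^2\to S^c$ of degree $\pm2$.

Make the following choices in order.
\begin{enumerate}
\item Choose disjoint balls $D_i\subset A$ of equal radius about the $o_i$, so small that $D_i\times Y\times S^c\subset\operatorname{int}W$.
\item Take $\lambda_0$ from Proposition \ref{twist}, and give $Z$ the metric of Step 1 with $\lambda\le\lambda_0$. With $f=0$, it is $2$-admissible.
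\item Apply Proposition \ref{drill} to each submanifold drilled out in forming $W$. All of them have codimension at least $m+1$. This makes $W$ $2$-admissible, with no change on the sets $D_i\times Y\times S^c$.
\item Apply Proposition \ref{close} with $q=2$ and a small $\varepsilon$.
\end{enumerate}
We obtain a metric with $\Ric>0$ on the $n$-manifold $M_0=S_2(W)$. The group $G$ acts freely and isometrically on it, and it contains the Riemannian products
$$P=\bigsqcup_iD_i\times Y\times S^c(\lambda)\times S^2(\varepsilon).$$

Let $X=M_0\setminus\operatorname{int}P$. Reglue the components of $P$ with indices $1,\dots,s$ by $\theta$, and reglue the others by the translates of these maps. Call the result $M$. By Proposition \ref{twist}, $G$ acts freely on $M$ and preserves a metric with $\Ric\ge0$. This metric has $\Ric>0$ on $X$.

A closed connected manifold with $\Ric\ge0$ everywhere and $\Ric>0$ somewhere admits a metric with $\Ric>0$ \cite{Eh}. Apply this to $M/G$ and lift the metric to $M$.

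\medskip\noindent\textbf{Step 5: The homology of $M$.}
The manifold $M_0=\partial(W\times D^3)$ is simply connected, and so are the components of $P$ and of $\partial P$. By van Kampen's theorem, $X$ and $M$ are simply connected.

Use the sequence of the pair $(W\times D^3,M_0)$ and duality. They show that $H_m(M_0)\cong H_m(W)$ by projection, and that $H_t(M_0)=0$ for $0<t<n$ with $t\ne m,m+1$.

By excision, the pairs $(M_0,X)$ and $(M,X)$ have connecting maps
$$\partial,\ \partial':H_t(P,\partial P)\longrightarrow H_{t-1}(X).$$
We show that $\partial'$ is bijective for $2\le t\le n-1$.

First we compare dimensions. The classes $x_i,y_i$ can be pushed into $X$, and they span $H_m(M_0)$. So $H_m(X)\to H_m(M_0)$ is onto. They also lie in $P$, so $H_{m+1}(M_0)\to H_{m+1}(P,\partial P)$ is injective by Poincar\'e duality. Since $b_m(M_0)=b_{m+1}(M_0)$, the sequence of $(M_0,X)$ yields
$$\dim H_t(P,\partial P)=\dim H_{t-1}(X)\qquad(2\le t\le n-1).$$
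It therefore suffices to prove that $\partial'$ is injective.

Use the K\"unneth basis of $H_*(P,\partial P)$, with coordinates transported by $G$. By the choice of $\theta$ we have $\partial'=\partial+\Psi$, where
$$\Psi\big(D_i\times z\times\mathrm{pt}\times S^2\big)=\pm2\,\big(\{o_i'\}\times z\times S^c\times\mathrm{pt}\big),\qquad z\in H_*(Y),\quad o_i'\in\partial D_i ,$$
and $\Psi$ vanishes on the other basis elements. The sign depends only on the degree of $z$.

We claim that the image of $\Psi$ injects into $H_*(M_0)$. Its elements are represented in $W^\circ\times\mathrm{pt}\subset X$, where $W^\circ$ is $W$ with the interiors of the $D_i\times Y\times S^c$ removed. Suppose such a class vanishes in $M_0$. Then it vanishes in $W$ by projection, and it vanishes in $Z\setminus F$ by (F2). Its degree is at most $c+2a<\dim Z-1$. The Mayer--Vietoris sequence of the sphere $Z=W\cup(Z\setminus F)$ shows that it vanishes in $W^\circ$. This proves the claim.

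Now let $\xi\in H_t(P,\partial P)$ satisfy $\partial'\xi=0$. Since $\partial\xi$ vanishes in $M_0$, so does $\Psi\xi$. By the claim $\Psi\xi=0$, and hence $\partial\xi=0$. Thus $\xi$ is the image of a class $\zeta\in H_t(M_0)$. If $t\ne m+1$, this already gives $\xi=0$.

Let $t=m+1$. The component of $\xi$ of the form $D_i\times z_i\times\mathrm{pt}\times S^2$, with $z_i\in H_a(Y)$, is determined by the intersection numbers $\zeta\cdot x_i$ and $\zeta\cdot y_i$. The intersection form of $Y$ is hyperbolic and $(-1)^a$-symmetric, so in $H_m(M_0)$ we get
$$0=\Psi\xi=\pm2\sum_i\big((\zeta\cdot y_i)\,x_i+(-1)^a(\zeta\cdot x_i)\,y_i\big).$$
There is one overall sign because $G$ preserves the orientation. The sum is the contraction of \eqref{Q} with the functional given by intersection with $\zeta$. Since $Q$ is nondegenerate, this functional is zero. Hence $\zeta=0$ and $\xi=0$.

The sequence of $(M,X)$ now gives $H_t(M)=0$ for $2\le t\le n-2$. As $M$ is simply connected, it is a rational homology sphere. This proves Theorem \ref{rep}, and with it Theorem \ref{main}. \hfill$\Box$

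\medskip
We close with two consequences. The first shows that, in a fixed dimension, positive Ricci curvature gives no bound on $p$ of the kind found by Kennard for positive sectional curvature with circle symmetry.

\begin{corollary}
For every prime $p\ge5$, there is a closed $27$-manifold of positive Ricci curvature with fundamental group $\Z_p\times\Z_p$ whose universal cover is a rational homology sphere.
\end{corollary}

\begin{proof}
Choose five nontrivial characters with distinct kernels. Each nontrivial element lies in at most one of these kernels. Their sum therefore satisfies the hypothesis of Theorem \ref{rep} with $k=5$.
\end{proof}

\begin{corollary}
Let $G$ be a nontrivial finite group which is not of the form $\Z_{2^e}\times H$ with $e\ge1$ and $|H|$ odd. For $n\ge4|G|^2+5$, the following are equivalent.
\begin{enumerate}
\item $G$ acts freely and isometrically on a closed, simply connected rational homology $n$-sphere of positive Ricci curvature.
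\item $G$ acts freely and smoothly on a closed rational homology $n$-sphere.
\item Either $n\equiv3\pmod4$, or $n\equiv1\pmod4$ and $|G|$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem \ref{main}. Assume (2). Since $|G|>2$, the Euler characteristic forces $n$ to be odd. By the Lefschetz formula $G$ acts trivially on rational homology. If $n\equiv1\pmod4$, then \cite[Theorem D]{Da} gives $G\cong\Z_{2^e}\times H$ with $|H|$ odd, and $e=0$ by hypothesis.
\end{proof}

\end{document}
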